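\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\def\G{\mathrm{G}}
\def\H{\mathrm{H}}
\def\B{\mathrm{B}}
\def\T{\mathrm{T}}
\def\N{\mathrm{N}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\b{\mathfrak{b}}
\def\t{\mathfrak{t}}
\def\n{\mathfrak{n}}
\def\mO{\mathfrak{O}}
\def\ZZ{\mathbb{Z}}
\def\Fbar{\overline{F}}
\def\scn{\mathrm{sc}}
\def\der{\mathrm{der}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\meas}{meas}

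\begin{document}
\title{On Kostant Sections without Invariant Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a quasi-split reductive group over a complete discretely valued
field with perfect residue field. Adler, Fintzen and Varma showed that a
certain coset of a Moy--Prasad lattice meets each regular, topologically
nilpotent geometric class in one orbit of a Moy--Prasad subgroup, and that
over a $p$-adic field these cosets are compatible with endoscopic transfer.
We give elementary proofs of both results, the second under weaker
hypotheses. We also correct the transfer constant for wildly ramified groups.
\end{abstract}
\maketitle

\section{Introduction}

B.~Kostant \cite{Kos63} parametrized the regular adjoint orbits of a complex
reductive group by an affine subspace through a regular nilpotent element.
Over a discretely valued field there is a companion statement, in which a
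coset of a lattice takes the place of the affine subspace. Our purpose is to
give a short proof of that statement and of its consequence for endoscopy.

Let $F$ be complete for a discrete valuation, with perfect residue field
$\kappa$ of characteristic $p\ge 0$, and let $\G$ be a connected quasi-split
reductive $F$-group. A pinning over $F$ determines a regular nilpotent element
$Y\in\g(F)$ and a point $x$ of the Bruhat--Tits building. Put
$\Omega=Y+\g_{x,0+}$. Under hypotheses recalled below, J.~Adler, J.~Fintzen and
S.~Varma prove the following \cite[Propositions 33 and 50]{AFV}.
\begin{enumerate}[(a)]
\item The elements of $\g(F)$ that have a $\G(\Fbar)$-conjugate in $\Omega$ are
exactly the regular, topologically nilpotent ones.
\item The conjugates in $\Omega$ of such an element form one
$\G_{x,0+}$-orbit.
\item If $F$ is $p$-adic and $\H$ is endoscopic for $\G$, then explicit
multiples of the characteristic functions of $\Omega$ and of its analogue
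$\Omega_\H$ have matching orbital integrals.
\end{enumerate}
For regular semisimple elements, and with stronger restrictions on $p$,
assertions (a) and (b) are due to Adler and S.~DeBacker \cite{AD04}. We prove
(a) and (b) in Proposition~\ref{main1} and (c) in Proposition~\ref{main2}.

The proof of (a) and (b) in \cite{AFV} rests on an isomorphism between a
Kostant section and the adjoint quotient over a ring, which is deduced from
Kostant's theorem over $\mathbb C$; see \cite{Ric17,BC22} for related integral
results. We use neither the adjoint quotient nor Kostant's theorem. The Bruhat
decomposition shows in a few lines, in every characteristic, that a regular
orbit meets $Y+\b^-$ in a single $\N^-$-orbit. Row reduction then gives a
normal form $Y+\pi(Z)$ for each regular $Z$, and $\pi(Z)$ is an integral
polynomial without constant term in the eigenvalues of $Z$. This proves (a) as
soon as the space of normal forms is Galois-stable, which we arrange by
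averaging. A standard approximation gives (b).

For (c), the authors of \cite{AFV} compute the volume of each orbit separately,
using an invariant bilinear form, Kirillov's symplectic measures, a duality of
lattices and a Kazhdan--Varshavsky quasi-logarithm. We need none of these. The
map $\pi$ is an isometry on each translate of the section inside $\Omega$, so it
carries Haar measure to Haar measure. A change of variables then shows that the
normalized orbital integrals are constant.

Several ingredients are borrowed. The dimension count in Lemma~\ref{bruhat} is
modelled on Steinberg's treatment of regular elements \cite{Ste65}. The other
half of that lemma is the known observation that a Borel subalgebra meeting
$Y+\b^-$ is opposite to $\b^-$; compare \cite{Kos78} and \cite[\S5]{Kot99}.
Lemma~\ref{rowred} is Kostant's in characteristic zero and is
\cite[Lemma 12]{AFV} in general. We prove it by the elimination familiar from
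Drinfeld--Sokolov reduction \cite{DS85}, and our map $\mu$ is the
finite-dimensional Miura transformation. Passage to characteristic zero is also
used, for invariant polynomials, in \cite{CR10,AFV}. Lemma~\ref{approx} is the
approximation of \cite[\S IX.4]{Wal01} and \cite[Lemma 5.2.1]{Deb02}, used as in
\cite{AFV}. The interpretation of orbital integrals as densities of a
push-forward is standard \cite{FLN10,Gor22}. Transfer factors are handled, as
in \cite{AFV}, by a theorem of Kottwitz.

\textbf{Hypotheses and constants.}
For (a) and (b) our hypotheses are those of \cite{AFV}. For (c) we assume only
that the hypotheses of (b) hold for $\G$ and $\H$. Thus $p$ may be $2$, or may
divide the order of the center of $\G_\scn$. Our constants agree with those of
\cite{AFV} when $\G_\scn$ and $\H_\scn$ split over tame extensions. In general
the constants given there need an additional power of $\#\kappa$; see
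\S\ref{constant}.

\textbf{Plan of the paper.}
Notation, hypotheses and quoted facts occupy \S\S\ref{notation}--\ref{hyps}.
The normal form is constructed over an arbitrary field in
\S\S\ref{orbits}--\ref{normal}, descended to $F$ in \S\ref{descent}, and applied
to (a) and (b) in \S\ref{first}. Assertion (c) is the subject of
\S\ref{matching}.

\section{Regular topologically nilpotent classes}

\subsection{Notation}\label{notation}
Let $v$ be the valuation of $\Fbar$ with $v(F^\times)=\ZZ$. Fix a finite Galois
extension $E/F$ splitting $\G$, with group $\Gamma$, ring of integers $\mO_E$
and residue field $\kappa_E$. Fix a $\Gamma$-stable pinning
$(\B,\T,\{X_\alpha\}_{\alpha\in\Delta})$, and put
$Y=\sum_{\alpha\in\Delta}X_\alpha$. Write $\B=\T\N$, and let $\B^-=\T\N^-$ be the
opposite Borel subgroup. The subscripts $\der$ and $\scn$ refer to the derived
group and to its simply connected cover.

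The pinning identifies $\G_E$ with the base change of a pinned split group
over $\ZZ$. The point $x$ is the one that corresponds over $E$ to this model.
For a ring $R$, the symbols $\g_R,\b_R,\t_R,\dots$ refer to the split group over
$R$. Thus $\g(F)$ is the set of fixed points of $\Gamma$ on
$\g_E=\g_\ZZ\otimes E$, where $\Gamma$ acts on $\g_\ZZ$ by pinned automorphisms.
We grade $\g=\bigoplus_j\g(j)$ by the height of roots, so that $\g(0)=\t$ and
$\ad Y$ has degree one. For $V\in\g_{\Fbar}$, let $v(V)$ be the least valuation
of a coordinate of $V$ in a basis of $\g_\ZZ$. For a subspace $M\subset\g$
defined over $F$, put $M_r=M\cap\g_{x,r}$ and $M_{r+}=M\cap\g_{x,r+}$.

Unless a group is named, conjugacy is taken over an algebraic closure. Let $K$
be a field. An element $Z\in\g_K$ is \emph{regular} if its centralizer in the
group has dimension $\rk\G$. We call $A\in\t_{\overline K}$ a \emph{diagonal
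part} of $Z$ if $Z$ is conjugate to an element of $A+\n_{\overline K}$. Every
$Z$ has a diagonal part, and each diagonal part is conjugate to the semisimple
part of $Z$ \cite[14.25 and 11.8]{Bor91}. An element of $\g(F)$ with diagonal
part $A$ is \emph{topologically nilpotent} if $v(d\chi(A))>0$ for all characters
$\chi$ of $\T$, that is, if $v(A)>0$.

\subsection{Hypotheses and standard facts}\label{hyps}
The following terms are those of \cite[Definitions 15, 17 and 31]{AFV}.

\begin{df}
\begin{enumerate}[(a)]
\item We call $p$ \emph{$\n^-$-good} if $\ad Y$ is injective on
$\n^-_{\kappa_E}$.
\item We call $p$ \emph{$\g$-$F$-good} if, for all real $r$, the map
$\g(j)_r/\g(j)_{r+}\to\g(j+1)_r/\g(j+1)_{r+}$ given by $\ad Y$ is injective for
$j<0$ and surjective for $j\ge0$. We call $p$ \emph{$\g$-good} if the maps
$\g_{\kappa_E}(j)\to\g_{\kappa_E}(j+1)$ have these properties.
\item We call $\G$ \emph{not too wild} if
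\begin{enumerate}[(W1)]
\item $\G_\scn=\prod_i\Res_{F_i/F}\G_i$, where $F_i/F$ is finite separable and
$\G_i$ is absolutely almost simple and split by a tame extension of $F_i$; and
\item the submodule $\t_{\der,\mO_E}$ of $\t_{\mO_E}$ has a $\Gamma$-stable
complement.
\end{enumerate}
\item \emph{Condition} (T) holds if, over some tame extension of $F$, the group
$\G$ has an induced maximal torus.
\end{enumerate}
\end{df}

We quote three facts, each of which is also quoted in \cite{AFV}.
\begin{enumerate}[(F1)]
\item The element $Y$ is regular in every characteristic
\cite[Lemma 3.1.1]{Ric17}. The regular locus is open in the affine space $\g$
over $\ZZ$, by semicontinuity of the fiber dimension of a group scheme
\cite[Exp.~VI$_{\mathrm B}$, Proposition 4.1]{SGA3}.
\item If $\G$ is not too wild, then $\g_{x,r}=\{V\in\g(F)\mid v(V)\ge r\}$ for
all $r$ (\cite[Proposition 1.4.1]{Ad98}, \cite[Lemma 3.14]{BKV16}).
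\item Assume (T), and let $r>0$ and $P\in\g_{x,r}$. Then there is
$g\in\G_{x,r}$, a mock exponential of $P$, such that
$\Ad(g)X\in X+[P,X]+\g_{x,r+}$ for all $X\in\g_{x,0}$
\cite[\S1.5 and Proposition 1.6.3]{Ad98}.
\end{enumerate}
Condition (T) enters only through (F3); the need for it there is pointed out
in \cite[\S2.8]{AFV}. Recall also that $\G_{x,0+}$ is complete for its
filtration and acts trivially on each $\g_{x,r}/\g_{x,r+}$.

\subsection{Regular orbits and $Y+\b^-$}\label{orbits}
This subsection and the next concern only the split group, and make no
assumption on the characteristic.

\begin{lm}\label{bruhat}
Let $k$ be algebraically closed, and let $Z\in\g_k$ be regular with diagonal
part $A$. Then the conjugates of $Z$ in $Y+\b^-_k$ form the $\N^-(k)$-orbit of
$Y+A$.
\end{lm}

\begin{proof}
For $a\in k^\times$, the element $Y+A$ is $\T(k)$-conjugate to $a^{-1}(Y+aA)$.
By (F1) the latter is regular for all but finitely many $a$, so $Y+A$ is
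regular. The $\B$-orbit of a regular element of $A+\n_k$ lies in $A+\n_k$ and
has dimension at least $\dim\B-\rk\G=\dim\n$, so it is open in $A+\n_k$. Any two
such orbits meet. Hence $Z$ is conjugate to $Y+A$.

The group $\N^-$ preserves $Y+\b^-$. Suppose that $\Ad(g)(Y+A)\in Y+\b^-_k$, and
write $g=n\dot wb$, where $n\in\N^-(k)$, $b\in\B(k)$ and $\dot w$ represents an
element $w$ of the Weyl group. Then $X=\Ad(\dot wb)(Y+A)$ lies in both
$Y+\b^-_k$ and $\Ad(\dot w)\b_k$. Since $X$ has a nonzero component in every
simple root space, $w^{-1}\Delta$ consists of positive roots, and so $w=1$.
Therefore $X\in(A+\n_k)\cap(Y+\b^-_k)=\{Y+A\}$.
\end{proof}

\begin{lm}\label{special}
Let $R$ be a complete discrete valuation ring, and let $X\in\g_R$ have regular
reduction $\bar X$. Then $X$ is regular, and it has a diagonal part that is
integral over $R$ and reduces to a diagonal part of $\bar X$.
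\end{lm}

\begin{proof}
Regularity follows from (F1). Choose a finite extension $K'$ of the fraction
field of $R$ over which $X$ is conjugate into $\b$, and let $R'$ be its
valuation ring. By the Iwasawa decomposition $\G(K')=\B(K')\G(R')$, some
$\G(R')$-conjugate of $X$ lies in $\b_{K'}\cap\g_{R'}=\b_{R'}$. Take its
component in $\t_{R'}$.
\end{proof}

\subsection{A normal form}\label{normal}
Let $R$ be a local ring. A \emph{transversal} over $R$ is a graded submodule
$\Xi\subset\b^-_R$ for which the map
\begin{equation}\label{transversal}
\n^-_R\oplus\Xi\longrightarrow\b^-_R,\qquad (U,\xi)\longmapsto[U,Y]+\xi,
\end{equation}
is bijective. Such a module is free, and we view it as an affine space over $R$.

\begin{lm}\label{rowred}
For a transversal $\Xi$, the map $\N^-\times\Xi\to Y+\b^-$,
$(n,\xi)\mapsto\Ad(n)(Y+\xi)$, is an isomorphism of $R$-schemes.
\end{lm}

\begin{proof}
Multiplying the root subgroups in a fixed order, we parametrize $n\in\N^-$ by
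$U=\sum_{i<0}U_i\in\n^-$. For $j\le0$, the component of degree $j$ of
$\Ad(n)(Y+\xi)$ is
\[
[U_{j-1},Y]+\xi_j+
\bigl(\text{a polynomial over $R$ in the pairs $(U_{i-1},\xi_i)$ with
$j<i\le 0$}\bigr).
\]
By \eqref{transversal} we can solve for
$(U_{-1},\xi_0),(U_{-2},\xi_{-1}),\dots$ in turn, uniquely and by polynomials
over $R$.
\end{proof}

In particular, there is a polynomial map $\mu\colon\t\to\Xi$ with coefficients
in $R$ such that $Y+\mu(A)$ is the unique $\N^-$-conjugate of $Y+A$ in $Y+\Xi$.
It satisfies $\mu(0)=0$, and its formation commutes with base change.

\begin{pro}\label{section}
Let $\Xi$ be a transversal over a field $K$, and let $Z\in\g_K$ be regular with
diagonal part $A$. Then $Y+\mu(A)$ is the only conjugate of $Z$ in
$Y+\Xi\otimes\overline K$, and $\mu(A)$ is rational over $K$.
\end{pro}

\begin{proof}
The first assertion follows from Lemmas \ref{bruhat} and \ref{rowred}. It shows
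that every $K$-automorphism of $\overline K$ fixes $\mu(A)$, which proves the
second in characteristic zero.

In positive characteristic, choose a complete discrete valuation ring $R$ of
characteristic zero with residue field $K$ \cite[Theorem 29.1]{Mat86}. Lifting a
homogeneous basis of $\Xi$ gives a transversal over $R$, by Nakayama's lemma,
and hence a lift $\tilde\mu$ of $\mu$. Lift $Z$ to $\tilde Z\in\g_R$. By
Lemma~\ref{special}, $\tilde Z$ is regular and has an integral diagonal part
$\tilde A$ that reduces to a diagonal part of $Z$. By the first assertion we may
take the latter to be $A$. The coordinates of $\tilde\mu(\tilde A)$ are integral
over $R$, and they lie in the fraction field of $R$ by the case already treated.
So they lie in $R$, and their reductions are the coordinates of $\mu(A)$.
\end{proof}

We write $\pi(Z)=\mu(A)$. Two regular elements are conjugate exactly when they
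have the same image under $\pi$.

\subsection{Descent to $F$}\label{descent}
From now on, $\G$ is not too wild and $p$ is $\n^-$-good.

\begin{lm}\label{average}
If $\ad Y\colon\g_\scn(j)\to\g_\scn(j+1)$ is injective (resp., surjective) over
$\kappa_E$, then it has a $\Gamma$-equivariant linear left (resp., right)
inverse over $\mO_E$.
\end{lm}

\begin{proof}
The map is a direct sum over the components of the absolute Dynkin diagram. It
suffices to treat one component $C$ in each $\Gamma$-orbit, equivariantly for
its stabilizer, and to transport the result to the others. Let $F_C\subset K_C$
be the fixed fields of the stabilizer and of the pointwise stabilizer of $C$.
The extension $K_C/F_C$ is Galois, and it is tame by (W1), so some
$\theta\in\mO_{K_C}$ has trace $1$. The summand indexed by $C$ has a left
(resp., right) inverse $s$ over $\mO_{K_C}$, because it has one over the residue
field. Then
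\[
\sum_{\sigma\in\Gal(K_C/F_C)}\sigma(\theta)\,\sigma s\sigma^{-1}
\]
is an equivariant inverse on the same side. Extend scalars to $\mO_E$.
\end{proof}

\begin{cor}
There is a $\Gamma$-stable transversal $\Xi$ over $\mO_E$.
\end{cor}

\begin{proof}
For $j<0$ we have $\g(j)=\g_\scn(j)$, and we let $\Xi(j)$ be the kernel of an
equivariant left inverse of $\ad Y\colon\g_{\mO_E}(j-1)\to\g_{\mO_E}(j)$. Since
$p$ is $\n^-$-good, $\ad Y$ embeds $\g_{\mO_E}(-1)$ as a direct summand of
$\t_{\mO_E}$. This summand lies in $\t_{\der,\mO_E}$ and has the same rank, so
the two are equal. Thus (W2) provides $\Xi(0)$.
\end{proof}

Fix such a $\Xi$, and use it to define $\mu$ and $\pi$. Let
$L=(\Xi\otimes E)^\Gamma\subset\b^-(F)$, an $F$-form of $\Xi\otimes E$. The
isomorphism \eqref{transversal} is $\Gamma$-equivariant. Multiplying it by a
fractional ideal of $\mO_E$ and taking invariants, we find by (F2) that
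\begin{equation}\label{split}
\b^-_r=[\n^-_r,Y]\oplus L_r\qquad\text{for all $r$.}
\end{equation}

\subsection{The first main result}\label{first}

\begin{lm}\label{approx}
Assume that (T) holds and that $p$ is $\g$-$F$-good. For $\ell\in L_{0+}$ and
$r>0$, every $X\in Y+\ell+\g_{x,r}$ is $\G_{x,r}$-conjugate to an element of
$Y+\ell+L_r$.
\end{lm}

\begin{proof}
Since $p$ is $\g$-$F$-good, $\n_r=[\b_r,Y]+\n_{r+}$. Together with
\eqref{split}, this gives $P\in\g_{x,r}$ and $\ell'\in L_r$ with
$X+[P,Y]\in Y+\ell+\ell'+\g_{x,r+}$. Take $g$ as in (F3). As
$[P,X-Y]\in\g_{x,r+}$, we get $\Ad(g)X\in Y+\ell+\ell'+\g_{x,r+}$. Repeat with
$\ell+\ell'$ in place of $\ell$ and the next jump of the filtration in place of
$r$. The jumps tend to infinity, so the product of the elements $g$ converges in
$\G_{x,r}$ and the sum of the elements $\ell'$ converges in $L_r$.
\end{proof}

\begin{pro}\label{main1}
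Let $\G$ be not too wild, let $p$ be $\n^-$-good, and let $Z\in\g(F)$.
\begin{enumerate}[(i)]
\item The $\G(\Fbar)$-orbit of $Z$ meets $\Omega=Y+\g_{x,0+}$ exactly when $Z$
is regular and topologically nilpotent. In that case it contains the element
$Y+\pi(Z)$ of $Y+L_{0+}$.
\item Assume also that (T) holds and that $p$ is $\g$-$F$-good. If $Z$ is
regular and topologically nilpotent, then $\Ad\G(\Fbar)(Z)\cap\Omega$ is the
$\G_{x,0+}$-orbit of $Y+\pi(Z)$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) An element of $\Omega$ lies in $\g_{\mO_E}$ and reduces to $Y$, whose only
diagonal part is $0$. By Lemma~\ref{special} it is regular and topologically
nilpotent, and then so are its conjugates.

Conversely, let $Z$ be regular with diagonal part $A$. By
Proposition~\ref{section} over $E$, the unique conjugate $Y+\pi(Z)$ of $Z$ in
$Y+\Xi\otimes\Fbar$ is rational over $E$. Since $\Gamma$ fixes $Z$ and preserves
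$Y+\Xi\otimes E$, uniqueness gives $\pi(Z)\in L$. If $v(A)>0$, then
$v(\mu(A))>0$, because $\mu$ has integral coefficients and no constant term.
Hence $\pi(Z)\in L_{0+}$ by (F2).

(ii) The group $\G_{x,0+}$ preserves $\Omega$. By Lemma~\ref{approx} with
$\ell=0$ and $r$ small, it moves any conjugate of $Z$ in $\Omega$ into $Y+L$.
The only conjugate of $Z$ there is $Y+\pi(Z)$.
\end{proof}

\section{Matching orbital integrals}\label{matching}
Let $\H$ be the quasi-split group of an endoscopic datum for $\G$. We fix an
$F$-pinning of $\H$, and mark the resulting objects with a subscript $\H$.

\begin{hyp}\label{hyp}
The field $F$ is finite over $\mathbb Q_p$, and $\G$ and $\H$ both satisfy the
assumptions of Proposition~\ref{main1}(ii).
\end{hyp}

\begin{remark}
This is implied by \cite[Hypothesis 36]{AFV}. Among other things, that
hypothesis asks of each group that it be not too wild, that (T) hold, and that
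$p$ be $\g$-good and prime to the order of the center of $\G_\scn$. Such a $p$
is $\n^-$-good by definition. The last condition makes the Cartan matrix
invertible modulo $p$, so $\ad Y\colon\g_\scn(j)\to\g_\scn(j+1)$ is surjective
over $\kappa_E$ for $j=0$ as well as for $j>0$. Lemma~\ref{average}, the map
$\g_\scn\to\g$ and (F2) then give $[Y,\g(j)_r]=\g(j+1)_r$ for all $j\ge0$ and all
$r$. Injectivity for $j<0$ follows from \eqref{transversal}, which shows that
$v([U,Y])=v(U)$ for $U\in\n^-_E$. So $p$ is $\g$-$F$-good.
\end{remark}

\subsection{Measures}
Let $q=\#\kappa$ and $|a|=q^{-v(a)}$. For an $F$-vector space $M$, a nonzero
form $\omega$ of top degree on $M\otimes\Fbar$ defines a Haar measure
$|\omega|$ on $M$, in which a lattice with basis $e_1,\dots,e_n$ has measure
$|\omega(e_1\wedge\dots\wedge e_n)|$. Invariant forms on $F$-groups give Haar
measures in the same way. As in \cite[\S1.4]{LS87} and \cite[\S3.1]{AFV}, fix
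invariant forms $\omega_\G$, $\omega_\H$ and $\omega_\T$, and carry $\omega_\T$
to every maximal torus of $\G$ or $\H$ by conjugation and admissible embeddings
over $\Fbar$. For regular semisimple $X\in\g(F)$ with centralizer $\T_X$, put
\[
D(X)=|\det(\ad X;\g/\t_X)|,\qquad
I(X,f)=D(X)^{1/2}\int_{\G(F)/\T_X(F)}f(\Ad(g)X)\,
\frac{|\omega_\G|}{|\omega_{\T_X}|}.
\]
Let $\phi$ be the characteristic function of $\Omega$, and define
\begin{equation}\label{cG}
c_\G=\frac{\meas(\g_{x,0+},|\omega_\G|)}{\meas(\t_{0+},|\omega_\T|)}.
\end{equation}

Rescaling the forms multiplies $I(X,\phi)$ and $c_\G$ by the same number. In
comparing the two we may therefore take $\omega_\G$ and $\omega_\T$ to be
\emph{normalized}, meaning that their values on bases of $\g_{\mO_E}$ and
$\t_{\mO_E}$ are units. We normalize forms on $L$, $\n^-$ and $\b^-$ in the same
way, using the lattices $\Xi$, $\n^-_{\mO_E}$ and $\b^-_{\mO_E}$. Computing
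$\meas(\b^-_{0+})$ from the two $\Gamma$-equivariant decompositions
$\n^-_{\mO_E}\oplus\Xi\cong\b^-_{\mO_E}=\n^-_{\mO_E}\oplus\t_{\mO_E}$ gives
$\meas(L_{0+})=\meas(\t_{0+})$. Hence
\begin{equation}\label{cGL}
c_\G=\meas(\Omega)/\meas(L_{0+}).
\end{equation}

\subsection{Two properties of the normal form}

\begin{lm}\label{push}
For every compact open $\mathcal V\subset L_{0+}$, we have
$\meas(\Omega\cap\pi^{-1}\mathcal V)=c_\G\meas(\mathcal V)$.
\end{lm}

\begin{proof}
Let $X\in\Omega$, and choose $g\in\G_{x,0+}$ with $\Ad(g)X=Y+\pi(X)$. For $r>0$
and $\ell\in L_r$, the element $g$ carries $X+\ell+\g_{x,r+}$ to
$Y+\pi(X)+\ell+\g_{x,r+}$. So Lemma~\ref{approx} gives
\[
\pi(X+\ell+\g_{x,r+})\subset\pi(X)+\ell+L_{r+}.
\]
As this holds at every point of $\Omega$, the map $\pi$ is continuous on
$\Omega$, and $\ell\mapsto\pi(X+\ell)$ is an isometry of $L_{0+}$ into itself.
Such a map permutes each finite set $L_{0+}/L_r$, and therefore preserves Haar
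measure. Using the invariance of $\Omega$ under translation by $L_{0+}$, we get
\[
\meas(L_{0+})\meas(\Omega\cap\pi^{-1}\mathcal V)
=\int_\Omega\int_{L_{0+}}\mathbf 1_{\mathcal V}(\pi(X+\ell))\,d\ell\,dX
=\meas(\Omega)\meas(\mathcal V).
\]
Now apply \eqref{cGL}.
\end{proof}

\begin{lm}\label{jacobian}
Let $R$ be the ring of integers of a finite extension of $E$, and let
$A\in\t_R$ be regular. In bases of $\t_R$ and $\Xi_R$, we have
$|\det d\mu_A|=D(A)^{1/2}$.
\end{lm}

\begin{proof}
Differentiating the isomorphism of Lemma~\ref{rowred} at the preimage of $Y+A$
gives an exact sequence
\[
0\longrightarrow\n^-_R\xrightarrow{\ \ad(Y+A)\ }\b^-_R
\longrightarrow\Xi_R\longrightarrow0,
\]
in which the second map restricts to $d\mu_A$ on $\t_R$. So $d\mu_A$ and
$\ad(Y+A)\colon\n^-_R\to\b^-_R/\t_R$ have the same cokernel, and their
determinants have the same absolute value. In a basis of root vectors ordered
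by height, the latter map is triangular, with diagonal entries $d\alpha(A)$ for
$\alpha<0$.
\end{proof}

\subsection{The orbital integrals of $\phi$}

\begin{lm}\label{orbital}
Let $X\in\g(F)$ be regular semisimple. Then $I(X,\phi)=c_\G$ if the
$\G(F)$-orbit of $X$ meets $\Omega$, and $I(X,\phi)=0$ otherwise.
\end{lm}

\begin{proof}
We may assume $X\in\Omega$. Choose $h\in\G(\Fbar)$ with $\Ad(h)\t_X=\t$. Then
$\Ad(h)X$ is integral, since $X$ is topologically nilpotent. On the regular
elements of $\t_X(F)$, the $L$-valued map $\pi$ is the polynomial
$\mu\circ\Ad(h)$. By Lemma~\ref{jacobian}, its Jacobian at $X$ has absolute
value $D(X)^{1/2}$. Hence $X$ has a compact open neighborhood $\mathcal U$ in
$\t_X(F)\cap\Omega$ on which $\pi$ is injective, with $\pi(\mathcal U)$ open in
$L_{0+}$ and
\[
\meas\pi(\mathcal U)=D(X)^{1/2}\meas(\mathcal U).
\]
We take $\mathcal U$ so small that the locally constant functions $D$ and
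$I(\cdot,\phi)$ are constant on it.

No two points of $\mathcal U$ are conjugate. So the map
$\G(F)/\T_X(F)\times\mathcal U\to\g(F)$, $(g,Z)\mapsto\Ad(g)Z$, is injective,
and its Jacobian has absolute value $D(X)$. By Proposition~\ref{main1}(ii), its
image meets $\Omega$ exactly in $\Omega\cap\pi^{-1}(\pi(\mathcal U))$. We compute
the measure of this set first by change of variables and then by
Lemma~\ref{push}:
\[
D(X)^{1/2}I(X,\phi)\meas(\mathcal U)
=c_\G\meas\pi(\mathcal U)
=c_\G D(X)^{1/2}\meas(\mathcal U).\qedhere
\]
\end{proof}

\subsection{The second main result}
Let $\Delta_0'$ be the Langlands--Shelstad transfer factor for Lie algebras,
without the term $\Delta_{\mathrm{IV}}$. As in \cite[\S3.4]{AFV}, it is
normalized by the pinning $(\B^-,\T,\{X_{-\alpha}\})$, where
$[X_\alpha,X_{-\alpha}]=d\alpha^\vee(1)$. Kottwitz's theorem
\cite[Theorem 5.1]{Kot99} states that $\Delta_0'(X_\H,X)=1$ whenever
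$X_\H\in\h(F)$ matches a regular semisimple element $X\in Y+\b^-(F)$.

\begin{pro}\label{main2}
Under Hypothesis~\ref{hyp}, the functions $c_\H^{-1}\phi_\H$ and
$c_\G^{-1}\phi$ match. That is, for every $\G$-regular semisimple
$X_\H\in\h(F)$,
\[
\sum_{X_\H'}I(X_\H',c_\H^{-1}\phi_\H)
=\sum_X\Delta_0'(X_\H,X)\,I(X,c_\G^{-1}\phi),
\]
where $X_\H'$ runs through the $\H(F)$-classes in the stable class of $X_\H$,
and $X$ through the $\G(F)$-classes that match $X_\H$.
\end{pro}

\begin{proof}
The elements of $\g(\Fbar)$ that match $X_\H$ form a Galois-stable regular
class. Its unique point $X$ in $Y+\Xi\otimes\Fbar$ is Galois-fixed, so
$X\in Y+L$. An isomorphism of maximal tori carries $X_\H$ to $X$. Hence either
both elements are topologically nilpotent or neither is.

If neither is, both sums vanish by Proposition~\ref{main1}(i). If both are, then
by Proposition~\ref{main1} exactly one class on the left meets $\Omega_\H$, and
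exactly one class on the right, that of $X$, meets $\Omega$. By
Lemma~\ref{orbital} the left side is $1$ and the right side is
$\Delta_0'(X_\H,X)$, which is $1$ by Kottwitz's theorem.
\end{proof}

\subsection{Evaluating the constant}\label{constant}
This subsection serves only to compare \eqref{cG} with the constant of
\cite{AFV}. For an absolute root $\alpha$, let $F_\alpha$ be its field of
definition. Let $e_\alpha$, $f_\alpha$ and $\delta_\alpha$ be the ramification
index, the residue degree and the valuation of the discriminant of
$F_\alpha/F$. Put
\[
w_\G=\sum_\alpha\bigl(\delta_\alpha-(e_\alpha-1)f_\alpha\bigr),
\]
the sum being over the $\Gamma$-orbits of roots. Each term is nonnegative, and
vanishes exactly when $F_\alpha/F$ is tame. So $w_\G=0$ exactly when $\G_\scn$
splits over a tame extension.

\begin{lm}
Let $m$ be the rank of $\ad Y$ on $\g_{x,0}/\g_{x,0+}$. For normalized forms,
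\[
c_\G=q^{-(\dim\G-\rk\G+m+w_\G)/2}.
\]
\end{lm}

\begin{proof}
By \eqref{cG}, $c_\G$ is the product over the orbits $\Gamma\alpha$ of
$\meas(M^\alpha_{0+})$, where $M^\alpha$ is the space of $F$-points of
$\bigoplus_{\beta\in\Gamma\alpha}\g_\beta$. Let $X_\alpha$ generate the root
space over $\ZZ$. Projection to $\g_\alpha$ identifies $M^\alpha_{0+}$ with
$\mO_{F_\alpha}bX_\alpha$ for some $b\in E$ with $0<v(b)\le1/e_\alpha$, and
\[
\meas(M^\alpha_{0+})=q^{-\delta_\alpha/2-e_\alpha f_\alpha v(b)}.
\]
The stabilizer of $\alpha$ acts on $X_\alpha$ by signs, so $b^2\in F_\alpha$ and
$v(b)$ is $1/e_\alpha$ or $1/(2e_\alpha)$. Accordingly
$m_\alpha=\dim_\kappa M^\alpha_0/M^\alpha_{0+}$ is $f_\alpha$ or $0$. In both
cases the measure is $q^{-(\delta_\alpha+f_\alpha+m_\alpha)/2}$. Finally
$\sum e_\alpha f_\alpha=\dim\G-\rk\G$, and $\sum m_\alpha=m$ because $p$ is
$\g$-$F$-good.
\end{proof}

\begin{remark}
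The constant of \cite[Lemma 48]{AFV} is this one with $w_\G$ omitted. So
Proposition~\ref{main2} recovers \cite[Proposition 50]{AFV} as stated whenever
$w_\G=w_\H$, and corrects its scalar otherwise.

The following example checks the correction directly. Let $p$ be odd, and let
$F'/F$ be totally ramified of degree $e$, with discriminant of valuation
$\delta$. The groups $\G=\Res_{F'/F}\mathrm{SL}_2$ and $\H=\T$ satisfy
\cite[Hypothesis 36]{AFV}, and $c_\H=1$ in either formula. The normalized
quotient measure on an orbit is $q^{-\delta}$ times the one for $\mathrm{SL}_2$
over $F'$. For that split group both formulas give the orbital integral
$q^{-2}$. Thus $I(X,\phi)=q^{-2-\delta}$ for semisimple $X\in\Omega$, whereas
\cite[Lemma 48]{AFV} gives $q^{-1-e}$. These agree only when $\delta=e-1$, that
is, when $F'/F$ is tame. The difference arises in \cite[Remark 40]{AFV}, where
one invariant bilinear form is taken to make the filtrations over $F$ and over
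$E$ both self-dual. In this example such a form exists only when $\delta=e-1$.
\end{remark}

\begin{thebibliography}{BKV16}

\bibitem[Ad98]{Ad98}
J.~D. Adler, \emph{Refined anisotropic $K$-types and supercuspidal
representations}, Pacific J. Math. \textbf{185} (1998), 1--32.

\bibitem[AD04]{AD04}
J.~D. Adler and S.~DeBacker, \emph{A generalization of a result of Kazhdan and
Lusztig}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1861--1868.

\bibitem[AFV18]{AFV}
J.~D. Adler, J.~Fintzen and S.~Varma, \emph{On Kostant sections and topological
nilpotence}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 325--351. Our
references are to arXiv:1611.08566, version dated January 31, 2018.

\bibitem[BKV16]{BKV16}
R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky, \emph{On the depth $r$ Bernstein
projector}, Selecta Math. (N.S.) \textbf{22} (2016), 2271--2311.

\bibitem[Bor91]{Bor91}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

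\bibitem[BC22]{BC22}
A.~Bouthier and K.~\v{C}esnavi\v{c}ius, \emph{Torsors on loop groups and the
Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022),
791--864.

\bibitem[CR10]{CR10}
P.-E. Chaput and M.~Romagny, \emph{On the adjoint quotient of Chevalley groups
over arbitrary base schemes}, J. Inst. Math. Jussieu \textbf{9} (2010),
673--704.

\bibitem[Deb02]{Deb02}
S.~DeBacker, \emph{Parametrizing nilpotent orbits via Bruhat--Tits theory},
Ann. of Math. (2) \textbf{156} (2002), 295--332.

\bibitem[DS85]{DS85}
V.~G. Drinfeld and V.~V. Sokolov, \emph{Lie algebras and equations of
Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[FLN10]{FLN10}
E.~Frenkel, R.~Langlands and B.~C. Ng\^o, \emph{Formule des traces et
fonctorialit\'e: le d\'ebut d'un programme}, Ann. Sci. Math. Qu\'ebec
\textbf{34} (2010), 199--243.

\bibitem[Gor22]{Gor22}
J.~Gordon, \emph{Orbital integrals and normalizations of measures}, with an
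appendix by M.~Koster, arXiv:2205.02391.

\bibitem[Kos63]{Kos63}
B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J.
Math. \textbf{85} (1963), 327--404.

\bibitem[Kos78]{Kos78}
B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent.
Math. \textbf{48} (1978), 101--184.

\bibitem[Kot99]{Kot99}
R.~E. Kottwitz, \emph{Transfer factors for Lie algebras}, Represent. Theory
\textbf{3} (1999), 127--138.

\bibitem[LS87]{LS87}
R.~P. Langlands and D.~Shelstad, \emph{On the definition of transfer factors},
Math. Ann. \textbf{278} (1987), 219--271.

\bibitem[Mat86]{Mat86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Ric17]{Ric17}
S.~Riche, \emph{Kostant section, universal centralizer, and a modular derived
Satake equivalence}, Math. Z. \textbf{286} (2017), 223--261.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck (eds.), \emph{Sch\'emas en groupes I}, Lecture
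Notes in Math. \textbf{151}, Springer, 1970.

\bibitem[Ste65]{Ste65}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ.
Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem[Wal01]{Wal01}
J.-L. Waldspurger, \emph{Int\'egrales orbitales nilpotentes et endoscopie pour
les groupes classiques non ramifi\'es}, Ast\'erisque \textbf{269} (2001).

\end{thebibliography}
\end{document}
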